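\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of Putnam's excision theorem]{A short proof of Putnam's excision theorem, by factoring unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ta}{\widetilde{A'}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
If a $C^{*}$-algebra $C$ is the linear sum of two $C^{*}$-subalgebras $B$ and $D$, then inclusion induces an isomorphism of relative K-groups, $K_{*}(B\cap D;B)\cong K_{*}(D;C)$. Neither subalgebra has to be an ideal. We derive this from an elementary factorization of unitaries. It gives a short proof of Putnam's excision theorem for bounded $*$-derivations, and also proves the stronger form which he conjectured.
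\end{abstract}

\maketitle

\section{Introduction}
\label{1}

Our purpose is to give a short proof of Putnam's excision theorem \cite[Theorem 3.4]{Put}. The theorem concerns two $C^{*}$-algebras of operators, $A$ and $B$, with $AB\subseteq A$, and a bounded $*$-derivation $\delta$ on $A+B$ with $\delta(B)\subseteq\delta(A)$. Under two conditions on a dense subalgebra of $A$, called C1 and C2, it asserts that $\delta(A)=\delta(B)$ is closed and that a natural map of relative K-groups
\[
\alpha: K_{*}(\ker(\delta)\cap B;B)\rightarrow K_{*}(\ker(\delta)\cap A;A)
\]
is an isomorphism.

This result grew out of \cite{Put:exc}. Putnam applies it to open subgroupoids and to factor groupoids, and later uses may be found in \cite{Has} and \cite{Liu}. The only proof we know of is the original one. It builds partial isometries which are almost annihilated by $\delta$, corrects them by perturbation, and then, for injectivity, repeats the construction over the cones of the algebras.

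We begin instead by discarding everything about the derivation except its kernel. Put $C=A+B$ and $D=\ker(\delta)$. The equation $\delta(A)=\delta(B)$ says exactly that
\[
C=A+D \quad\text{and}\quad C=B+D.
\]
We will show that any decomposition of a $C^{*}$-algebra as the linear sum of two $C^{*}$-subalgebras gives an excision isomorphism. The reason is that, once units are adjoined, $C=B+D$ implies
\begin{equation}
\label{eq:fac}
U_{0}(C)=U_{0}(D)\,U_{0}(B),
\end{equation}
where $U_{0}$ is the path component of the identity in the unitary group. This is proved with the open mapping theorem and a geometric series. Surjectivity and injectivity then take one application of (\ref{eq:fac}) each. The argument starts from the definition of the relative group, and uses no exact sequences, cones or Bott periodicity. It also confirms the conjecture, made in \cite{Put} just after Theorem 3.4, that C1 and C2 can be replaced by the assumption that $\delta(A)=\delta(B)$ is closed. Even the closedness is unnecessary.

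Two commutative examples show the scope of the hypothesis $C=B+D$. First, take distinct points $x_{1},x_{2},x_{3}$ in a compact Hausdorff space $X$. Let $B$ and $D$ be the subalgebras of $C=C(X)$ defined by $f(x_{1})=f(x_{2})$ and $f(x_{2})=f(x_{3})$, respectively. Neither is an ideal, but they are distinct hyperplanes, so their sum is $C$. Excision says that gluing $x_{2}$ to $x_{3}$ produces the same relative groups whether or not $x_{1}$ has already been glued to $x_{2}$.

Second, let $C=C(\R/2\pi\Z)$, and let $B$ and $D$ consist of the functions invariant under $\theta\mapsto-\theta$ and $\theta\mapsto 2-\theta$, respectively. Then $B+D$ contains $\cos n\theta$ and $\cos n(\theta-1)$ for all $n$, and so is dense. Here $B\cap D=\C$ and $B\cong D\cong C[0,1]$. The exact sequence of a pair \cite{Has} gives $K_{0}(B\cap D;B)=0$, while $K_{0}(D;C)\cong K_{1}(C)\cong\Z$. So it is not enough for the sum to be dense.

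The earlier work closest in method is that of Bradd and Higson \cite[Section 2]{BH}. They prove a Mayer--Vietoris theorem, which they describe as known to experts, for a pullback square of Banach algebras in which the two images add up to the whole algebra and one of them is dense. They factor invertibles near the identity by a nonlinear open mapping theorem, and use density to reach the rest of the component. A proper $C^{*}$-subalgebra is never dense, so their theorem does not apply here. What takes the place of density for us is that multiplication by a unitary is isometric.

The individual steps also have classical models. Factorization near the identity is a form of H.~Cartan's lemma on holomorphic matrices. The analogue of (\ref{eq:fac}) for compact Lie groups is well known; see Onishchik \cite{On} for such decompositions. The passage from factorization to K-theory is in the spirit of Milnor's patching argument \cite{Mil}, of which Willett \cite{Wil} gives an approximate version for pairs of subalgebras.

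Section \ref{2} recalls the relative groups and puts their elements in a convenient form. The results are stated in Section \ref{3} and proved in Section \ref{4}.

\section{Relative $K$-theory}
\label{2}

We use Karoubi's definition \cite[II.2]{Ka}, in the form given in \cite[Section 2]{Put}. Let $A'$ be a $C^{*}$-subalgebra of $A$. We write $\tA$ for $A$ with a new unit adjoined, even if it has one already, and identify $\ta$ with $\C 1+A'\subseteq\tA$. Matrices may be rectangular, and a matrix is \emph{over} an algebra if its entries lie there.

Given projections $p$ and $q$ over $\tA$, an \emph{isomorphism} $a:p\to q$ over $\tA$ is a matrix $a=qap$ over $\tA$ for which there is a matrix $a^{-1}=pa^{-1}q$ over $\tA$ with $a^{-1}a=p$ and $aa^{-1}=q$. A \emph{triple} $(p,q,a)$ consists of projections $p,q$ over $\ta$ and an isomorphism $a:p\to q$ over $\tA$. Two triples $(p,q,a)$ and $(p',q',a')$ are \emph{isomorphic} if $da=a'c$ for some isomorphisms $c:p\to p'$ and $d:q\to q'$ over $\ta$. In particular, padding with zeros does not affect the isomorphism class. A triple is \emph{elementary} if it has the form $(p,p,a)$, with $a$ joined to $p$ by a path of isomorphisms $p\to p$ over $\tA$.

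The group $K_{0}(A';A)$ consists of the classes $[p,q,a]$ of triples, added by direct sum. Two triples have the same class if they become isomorphic after an elementary triple is added to each. We take $K_{1}(A';A)$ to be $K_{0}(SA';SA)$, where $SA=C_{0}(\R,A)$. This agrees naturally with the other descriptions of that group; see \cite[Remark 2.8]{Put} and \cite{Has}.

An $n\times m$ matrix $v$ is an \emph{isometry} if $v^{*}v=1_{m}$. If $v$ is an isometry over $\tA$ and $vv^{*}$ is over $\ta$, we abbreviate
\[
[v]=[1_{m},vv^{*},v]\in K_{0}(A';A).
\]
For a matrix $a$ with $a^{*}a$ invertible, we write $\omega(a)=a(a^{*}a)^{-1/2}$. This is an isometry, over any unital $C^{*}$-subalgebra containing the entries of $a$. The map $\omega$ is continuous and fixes isometries.

The following facts are standard (compare \cite[II.2]{Ka} and \cite[Proposition 2.5]{Put}). We prove them so that our argument rests only on the definition.

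\begin{prop}
\label{2:10}
Let $A'$ be a $C^{*}$-subalgebra of $A$.
\begin{enumerate}
\item Every element of $K_{0}(A';A)$ has the form $[v]$.
\item If $v$ has $m$ columns, then $[v]=0$ if and only if $v\oplus 1_{k}=su$ for some $k$, some isometry $s$ over $\ta$ and some $u$ in $U_{0}(M_{m+k}(\tA))$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that $[p,q,a_{t}]$ is constant along a path of isomorphisms $a_{t}:p\to q$. The triple $(p,q,a_{t})\oplus(q,p,a_{0}^{-1})$ is isomorphic to
\[
(p\oplus q,\,p\oplus q,\,g_{t}),\qquad
g_{t}=\begin{bmatrix}0&-a_{0}^{-1}\\ a_{t}&0\end{bmatrix}.
\]
As $g_{0}^{2}=-(p\oplus q)$, the isomorphisms $\cos\theta\,(p\oplus q)+\sin\theta\,g_{0}$ join $p\oplus q$ to $g_{0}$, which is in turn joined to $g_{t}$. So the displayed triple is elementary, and $[p,q,a_{t}]=-[q,p,a_{0}^{-1}]$ for all $t$.

For the first part, take a triple $(p,q,a)$ with $p$ of size $m$. Adding the elementary triple $(1_{m}-p,1_{m}-p,1_{m}-p)$ and using $p\oplus(1_{m}-p)\cong 1_{m}$ over $\ta$, we may assume that $p=1_{m}$. Then $a^{*}a$ is invertible, and the isomorphisms $a(a^{*}a)^{-t/2}$, $0\leq t\leq 1$, join $a$ to the isometry $v=\omega(a)$. We have $vv^{*}=q$, and so $[1_{m},q,a]=[v]$.

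For the second part, put $q=vv^{*}$. If $v\oplus 1_{k}=su$, then the triple $(1_{m+k},q\oplus 1_{k},v\oplus 1_{k})$ is isomorphic to $(1_{m+k},1_{m+k},u)$, which is elementary. Hence $[v]=0$.

Conversely, if $[v]=0$, then $v\oplus g=d^{-1}hc$ for some elementary triples $(r,r,g)$, $(r',r',h)$ and isomorphisms $c,d$ over $\ta$. Deforming $g$ to $r$ and $h$ to $r'$ gives a path of isomorphisms $1_{m}\oplus r\to q\oplus r$ from $d^{-1}c$ to $v\oplus r$. Let $k$ be the size of $r$. Add the constant matrix $0\oplus(1_{k}-r)$ to this path and apply $\omega$. The result is a path of isometries $v_{t}$, all with $v_{t}v_{t}^{*}=q\oplus 1_{k}$, such that $v_{0}$ is over $\ta$ and $v_{1}=v\oplus 1_{k}$. Then $v_{0}^{*}v_{t}$ is a path of unitaries starting at $1_{m+k}$, and we take $s=v_{0}$ and $u=v_{0}^{*}v_{1}$.
\end{proof}

\section{Excision: the results}
\label{3}

Our general result makes no mention of derivations.

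\begin{thm}
\label{3:10}
Let $B$ and $D$ be $C^{*}$-subalgebras of a $C^{*}$-algebra $C$ such that $C=B+D$. Then the inclusion $j:B\to C$ induces isomorphisms
\[
j_{*}:K_{*}(B\cap D;B)\rightarrow K_{*}(D;C)
\]
in degrees $0$ and $1$.
\end{thm}

Putnam's setting is the following. Let $A$ and $B$ be $C^{*}$-algebras of operators on the same Hilbert space, with $AB\subseteq A$. Then $A$ is an ideal in the closure of $A+B$. The image of $B$ in the quotient is closed, so its preimage $C=A+B$ is a $C^{*}$-algebra. Let $E$ be a $C^{*}$-algebra with the structure of a Banach $C$-bimodule, and let $\delta:C\to E$ be a bounded $*$-derivation with $\delta(B)\subseteq\delta(A)$. Its kernel $D$ is a $C^{*}$-subalgebra of $C$. The inclusions of $A$ and $B$ in $C$ induce maps
\[
K_{*}(A\cap D;A)\xrightarrow{\ i_{*}\ }K_{*}(D;C)\xleftarrow{\ j_{*}\ }K_{*}(B\cap D;B).
\]

The first assertion below is from \cite[Theorem 3.2]{Put}. The second contains Putnam's conjecture.

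\begin{cor}
\label{3:20}
In this setting, $i_{*}$ is an isomorphism, so that
\[
\alpha=(i_{*})^{-1}\circ j_{*}:K_{*}(B\cap D;B)\rightarrow K_{*}(A\cap D;A)
\]
is defined. If $\delta(A)=\delta(B)$, then $\alpha$ is an isomorphism.
\end{cor}

\begin{proof}
We have $\delta(C)=\delta(A)$, that is, $C=A+D$. So Theorem \ref{3:10} applies to $i_{*}$. If $\delta(A)=\delta(B)$, then also $C=B+D$, and it applies to $j_{*}$.
\end{proof}

We can now state the excision theorem in its original form.

\begin{thm}[Putnam {\cite[Theorem 3.4]{Put}}]
\label{3:30}
In the same setting, let $\mathcal{A}$ be a dense $*$-subalgebra of $A$ with the following two properties.
\begin{enumerate}
\item[C1] For some constant $\kappa\geq 0$, each $a$ in $\mathcal{A}$ admits an $a'$ in $\mathcal{A}\cap D$ with $\Vert a-a'\Vert\leq\kappa\Vert\delta(a)\Vert$.
\item[C2] Given $a_{1},\ldots,a_{N}$ in $\mathcal{A}$, one can find a multiplier $0\leq e\leq 1$ of $A$ and $b_{1},\ldots,b_{N}$ in $B$ such that, for $1\leq l\leq N$,
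\[
a_{l}=ea_{l}=a_{l}e=eb_{l}=b_{l}e\quad\text{and}\quad\delta(b_{l})=\delta(a_{l}).
\]
\end{enumerate}
Then $\delta(A)=\delta(B)$, this subspace of $E$ is closed, and $\alpha$ is an isomorphism.
\end{thm}

\section{The proofs}
\label{4}

The main step is the factorization (\ref{eq:fac}).

\begin{lemma}
\label{4:10}
Let $C$ be a unital $C^{*}$-algebra, and let $B$ and $D$ be $C^{*}$-subalgebras containing its unit, with $C=B+D$. Then every $u$ in $U_{0}(C)$ can be written as $u=db$, with $d$ in $U_{0}(D)$ and $b$ in $U_{0}(B)$.
\end{lemma}

\begin{proof}
By the open mapping theorem, there is $L>0$ such that each $c$ in $C$ equals $y-x$ for some $x$ in $B$ and $y$ in $D$ of norm at most $L\Vert c\Vert$. Put $\epsilon=1/(3L)$.

Suppose first that $u$ is a unitary with $\Vert u-1\Vert\leq\epsilon$. Starting from $x_{0}=y_{0}=1$, choose $x_{n}$ in $B$ and $y_{n}$ in $D$ inductively so that
\[
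(u-1)x_{n-1}=y_{n}-x_{n},\qquad\Vert x_{n}\Vert,\Vert y_{n}\Vert\leq 3^{-n}.
\]
Let $x=\sum_{n\geq 0}x_{n}\in B$ and $y=\sum_{n\geq 0}y_{n}\in D$. Summing the equations gives $(u-1)x=y-x$, that is, $ux=y$. Both $x$ and $y$ are within $1/2$ of $1$, so the segments joining them to $1$ consist of invertibles. Applying $\omega$ to these segments shows that $\omega(x)$ is in $U_{0}(B)$ and $\omega(y)$ is in $U_{0}(D)$. Since $u$ is unitary, $y^{*}y=x^{*}x$, and therefore $u\,\omega(x)=\omega(y)$. So $u=\omega(y)\,\omega(x)^{*}$ factors as required.

Next, suppose that $u=db$ factors and that $u'$ is a unitary with $\Vert u'-u\Vert\leq\epsilon$. Then $\Vert d^{*}u'b^{*}-1\Vert\leq\epsilon$, so $d^{*}u'b^{*}=d'b'$ factors, and hence so does $u'=(dd')(b'b)$. Every element of $U_{0}(C)$ is reached from $1$ in finitely many such steps.
\end{proof}

To recognize when elements lie in a sum, we will use the following observation.

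\begin{lemma}
\label{4:20}
Let $B$ and $D$ be closed subspaces of a Banach space, let $V$ be a real linear subspace, and let $L>0$. If each $c$ in $V$ equals $b+d$ for some $b$ in $B$ and $d$ in $D$ of norm at most $L\Vert c\Vert$, then $\overline{V}\subseteq B+D$.
\end{lemma}

\begin{proof}
An element of $\overline{V}$ is the sum of an absolutely convergent series with terms in $V$. Split each term, and sum the two resulting series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3:10}]
Lemma \ref{4:10} applies to $M_{n}(\tC)=M_{n}(\tB)+M_{n}(\tD)$ for every $n$. Note also that $\tB\cap\tD$ is the unitization of $B\cap D$. We treat degree $0$ first.

\emph{Surjectivity.} By Proposition \ref{2:10}, an element of $K_{0}(D;C)$ has the form $[v]$, where $v$ is an $n\times m$ isometry over $\tC$ and $q=vv^{*}$ is over $\tD$. The matrix
\[
w=\begin{bmatrix}0&v^{*}\\ v&1_{n}-q\end{bmatrix}
\]
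is a self-adjoint unitary, and so lies in $U_{0}(M_{m+n}(\tC))$. Factor it as $w=db$ by Lemma \ref{4:10}. The first $m$ columns of $b=d^{*}w$ form an isometry $v'$ over $\tB$, and
\[
v'=zv,\qquad\text{where } z=d^{*}\begin{bmatrix}0\\ q\end{bmatrix}.
\]
Here $z$ is over $\tD$ and $z^{*}z=q$. The projection $v'(v')^{*}=zz^{*}$ is over both $\tB$ and $\tD$, so $[v']$ is defined in $K_{0}(B\cap D;B)$. As $z:q\to zz^{*}$ is an isomorphism over $\tD$, we have $j_{*}[v']=[v]$.

\emph{Injectivity.} Let $[v]$ be an element of $K_{0}(B\cap D;B)$ with $j_{*}[v]=0$. By Proposition \ref{2:10}, $v\oplus 1_{k}=su$, with $s$ an isometry over $\tD$ and $u$ in $U_{0}(M_{m+k}(\tC))$. Factor $u=db$ by Lemma \ref{4:10}. The isometry
\[
sd=(v\oplus 1_{k})\,b^{*}
\]
is over both $\tD$ and $\tB$. Since $v\oplus 1_{k}=(sd)b$ with $b$ in $U_{0}(M_{m+k}(\tB))$, Proposition \ref{2:10} gives $[v]=0$ in $K_{0}(B\cap D;B)$.

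\emph{Degree $1$.} As $SB\cap SD=S(B\cap D)$, it is enough to show that $SC=SB+SD$. Let $f:\R\to C$ be continuous, piecewise linear and compactly supported. By the open mapping theorem, its value $f(t)$ at each node splits into elements of $B$ and $D$ of norm at most $L\Vert f(t)\Vert$, for a fixed constant $L$. Interpolating linearly splits $f$ into elements of $SB$ and $SD$ of norm at most $L\Vert f\Vert$. Such functions form a dense subspace of $SC$, so Lemma \ref{4:20} applies.
\end{proof}

It remains to deduce from C1 and C2 the statement about the range of $\delta$. The idea of cutting down the norm of $b$ by functional calculus comes from \cite[Proposition 4.5]{Put}. Working with self-adjoint elements lets us do this without computing with $\delta$.

\begin{proof}[Proof of Theorem \ref{3:30}]
Let $a$ in $\mathcal{A}$ be self-adjoint, and let $e$ and $b$ be given by C2 for this one element. Then $b-a$ is in $D$, and
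\[
ab=(ae)b=a(eb)=a^{2},\qquad ba=b(ea)=(be)a=a^{2}.
\]
Taking adjoints shows that $b^{*}$ has these three properties too, so we may replace $b$ by its real part. Now $d=b-a$ is a self-adjoint element of $D$ with $ad=da=0$. Let
\[
f(t)=\max\{-\Vert a\Vert,\min\{t,\Vert a\Vert\}\},\qquad t\in\R.
\]
Since $f(0)=0$ and $a$ and $d$ are orthogonal, $f(b)=f(a)+f(d)=a+f(d)$. Thus $a=f(b)-f(d)$, where $f(b)\in B$ and $f(d)\in D$ have norm at most $\Vert a\Vert$. By Lemma \ref{4:20}, $B+D$ contains every self-adjoint element of $A$, and hence all of $A$. Therefore $\delta(A)=\delta(B)$, and $\alpha$ is an isomorphism by Corollary \ref{3:20}.

Finally, C1 gives $\operatorname{dist}(a,A\cap D)\leq\kappa\Vert\delta(a)\Vert$ for $a$ in $\mathcal{A}$, and so, by continuity, for all $a$ in $A$. The map from the Banach space $A/(A\cap D)$ to $E$ induced by $\delta$ is then bounded below, and its range $\delta(A)$ is closed.
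\end{proof}

\begin{rmk}
Condition C1 was used only to show that $\delta(A)$ is closed. For $\alpha$ to be an isomorphism, it suffices that C2 hold for one self-adjoint element at a time.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BH} J. Bradd and N. Higson, \textit{On Novodvorskii's theorem and the Oka principle}, arXiv:2010.09428, 2020.

\bibitem{Has} M. Haslehurst, \textit{Relative K-theory for $C^{*}$-algebras}, Rocky Mountain J. Math. 54 (2024), 1057--1085.

\bibitem{Ka} M. Karoubi, \textit{K-theory: An Introduction}, Springer-Verlag, Berlin, 1978.

\bibitem{Liu} J. Liu, \textit{K-theory of two-dimensional substitution tiling spaces from AF-algebras}, arXiv:2211.00580, 2022.

\bibitem{Mil} J. Milnor, \textit{Introduction to Algebraic K-theory}, Annals of Mathematics Studies 72, Princeton University Press, Princeton, 1971.

\bibitem{On} A.L. Onishchik, \textit{Decompositions of reductive Lie groups}, Math. USSR-Sb. 9 (1969), 515--554.

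\bibitem{Put:exc} I.F. Putnam, \textit{An excision theorem for the K-theory of $C^{*}$-algebras}, J. Operator Theory 38 (1997), 151--171.

\bibitem{Put} I.F. Putnam, \textit{An excision theorem for the K-theory of $C^{*}$-algebras, with applications to groupoid $C^{*}$-algebras}, arXiv:2008.09705. Numbering refers to the version of August 2020.

\bibitem{Wil} R. Willett, \textit{Approximate ideal structures and K-theory}, New York J. Math. 27 (2021), 1--52.

\end{thebibliography}

\end{document}
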